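\documentclass[12pt]{llncs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newtheorem{observation}[theorem]{Observation}
\newcommand{\PLS}{\ensuremath{\texttt{PLS}}\xspace}
\newcommand{\NP}{\ensuremath{\texttt{NP}}\xspace}
\newcommand{\hart}{\textnormal{\textsc{Hartigan}}}
\newcommand{\rooms}{\textnormal{\textsc{Rooms}}}
\newcommand{\lexsat}{\textnormal{\textsc{LexSat}}\xspace}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\nl}{\bar{\ell}}

\title{Computing local optima of Hartigan's $k$-means method in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how hard it is to find a clustering at which Hartigan's $k$-means
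method stops. The method moves one point at a time to another cluster, as long as
this lowers the sum of squared distances to the cluster means. Finding such a
local optimum is known to be \PLS-complete when the dimension may grow with the
input, and to be solvable in polynomial time on the line. We show that it is
\PLS-complete in a fixed dimension. The points of our instances are unweighted
and distinct, and the ratio between their largest and smallest distance is linear
in their number. The main obstacle is that a local optimum may spend too many
clusters in one region and too few in another. We overcome it with a chain of
points that carries every surplus or shortage to one end, where the two cancel.
The result extends to every neighbourhood that contains Hartigan's moves.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of a point set into $k$ clusters that
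minimises the sum of squared distances to the cluster means. It is \NP-hard even
in the plane~\cite{MNV12}, and in practice it is solved by local search. One of
the two classical heuristics is due to Lloyd~\cite{Llo82}. The other is due to
Hartigan~\cite{Har75}, and its implementation by Hartigan and Wong~\cite{HW79} is
the default $k$-means routine of the statistical language R. Hartigan's method
reassigns a single point whenever this lowers the objective, taking into account
that the two means concerned will move.

Manthey and van Rhijn~\cite{MR24} showed that the method can take exponentially
many steps on the line. There the fault lies with the method and not with the
task, since on the line even a global optimum is easy to compute. Manthey,
Morawietz, van Rhijn and Sommer~\cite{MMRS24} showed that the task itself is
hard: finding a local optimum, by any algorithm, is \PLS-complete. Their instances
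have two clusters and a dimension that grows with the input. This leaves open
whether high dimension is the source of the difficulty. In this paper, we show
that the problem remains \PLS-complete when the dimension is a constant.

\subsection{The model}

An instance consists of a set $X\subset\mathbb{Q}^d$ of $n$ points and an integer
$k\le n$. A \emph{clustering} is a partition of $X$ into $k$ non-empty
\emph{clusters}, and $C(x)$ denotes the cluster that contains $x$. A cluster $C$
with mean $\mu_C$ has cost
\[
\cost(C)=\sum_{x\in C}\|x-\mu_C\|^2 ,
\]
and the cost of a clustering is the total cost of its clusters. A \emph{move}
takes a point from a cluster with at least two points and puts it into another
cluster. Its \emph{gain} is the decrease in cost. A clustering is called
\begin{itemize}
\item \emph{stable} if no move has positive gain;
\item \emph{$\eta$-stable} if no move has gain greater than $\eta$.
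\end{itemize}
Hartigan's method stops exactly at the stable clusterings.

\subsection{An example}

Let $X=\{0,1,100,101,200,201\}$ and $k=3$. The optimal clustering consists of
the three obvious pairs and has cost $3/2$. Now consider
\[
\{0\},\qquad \{1\},\qquad \{100,101,200,201\},
\]
which has cost $10001$. Its best move sends $100$ to $\{1\}$. This saves about
$3400$ in the old cluster and costs about $4900$ in the new one, so the
clustering is stable.

The example shows the difficulty that a reduction faces. One would like to build
gadgets and give each of them the right number of clusters. However, the instance
prescribes only the total $k$. A stable clustering may waste clusters on one
gadget and merge others, and then it says nothing about the problem that the
gadgets encode.

\subsection{Justification of the model}

We let $k$ be part of the input. This is necessary for hardness, because a global
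optimum can be found in polynomial time when both $k$ and $d$ are
fixed~\cite{IKI94}. We do not allow weights on the points, so our result applies
to the ordinary $k$-means problem and, a fortiori, to its weighted version.
Coordinates are written in binary.

\subsection{Local search and the complexity class \PLS}

The class \PLS was introduced by Johnson, Papadimitriou and
Yannakakis~\cite{JPY88}. In a problem of this class, every instance has a set of
solutions of polynomial size, with integer costs and a neighbourhood relation. In
polynomial time one can produce some solution, evaluate a solution, and either
find a better neighbour or confirm that there is none. The task is to find a
solution with no better neighbour.

A \PLS-reduction from one such problem to another maps instances forwards and
local optima backwards, both in polynomial time. A problem in \PLS is
\PLS-complete if every problem in \PLS reduces to it. A polynomial-time algorithm
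for such a problem would give one for the whole class, including the problem of
finding a locally maximal weighted cut~\cite{SY91}.

\subsection{Computational problems}

We write $\hart_d$ for the problem of finding a stable clustering of an instance
in $\mathbb{Q}^d$. Our starting point is the following problem.

\begin{definition}
An instance of \lexsat is a list $C_1,\dots,C_m$ of clauses with at most four
literals each. Flipping a variable \emph{improves} an assignment if it changes
the truth value of some clause and the first such clause becomes true. The task
is to find an assignment that no flip improves.
\end{definition}

\begin{theorem}[Scheder and Tantow~\cite{ST25}]\label{t:lexsat}
\lexsat is \PLS-complete.
\end{theorem}

We pass through an intermediate problem, whose objective imitates the division by
the cluster size that is implicit in the $k$-means cost.

\begin{definition}
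A \emph{room game} has a set of players and a set of rooms. Each player $p$ has a
non-empty set of \emph{admissible} rooms, and a cost $c(p,A)$ for each of them.
Each pair of players $p,p'$ has a penalty $J(p,p')$. Costs and penalties are
non-negative integers. In a \emph{state}, each player $p$ occupies an admissible
room $A_p$. Let $S_A$ be the set of players in room $A$, and let $J(S)$ be the sum
of the penalties of all pairs in $S$. The \emph{potential} of the state is
\[
\Phi=\sum_p c(p,A_p)+\sum_A \frac{J(S_A)}{|S_A|+2}.
\]
The state is \emph{stable} if no player can lower $\Phi$ by changing rooms.
\end{definition}

\begin{definition}
A room game is \emph{$\Delta$-sparse} if the following hold.
\begin{enumerate}
\item[(S1)] Each player has at most $\Delta$ admissible rooms, and each room is
admissible for at most $\Delta$ players.
\item[(S2)] Two players have at most one admissible room in common. If every two
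players of a set have an admissible room in common, then so does the whole set.
\item[(S3)] Each room has a \emph{site} in $\{1,\dots,N\}^2$, where $N$ is given in
unary. No site has more than $\Delta$ rooms. The sites of the admissible rooms of
a player differ by at most $1$ in each coordinate.
\end{enumerate}
$\rooms_\Delta$ is the problem of finding a stable state of such a game.
\end{definition}

\subsection{Our results}

Our main result is that $\hart_d$ is \PLS-complete for every $d\ge d_0$, where
$d_0$ is an absolute constant (Theorem~\ref{t:main}). The constant given by our
proof is large, and we do not settle the case of the plane.
Figure~\ref{f:table} places the result among the known ones.

\begin{figure}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $d=1$ & $2\le d<d_0$ & fixed $d\ge d_0$ & $d$ in the input\\
\hline\hline
fixed $k\ge2$ & P & P & P & \PLS-complete\\
 & \cite{WS11} & \cite{IKI94} & \cite{IKI94} & \cite{MMRS24}\\
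\hline
$k$ in the input & P & ? & \PLS-complete & \PLS-complete\\
 & \cite{WS11} & & Theorem~\ref{t:main} & \cite{MMRS24}\\
\hline
\end{tabular}
\caption{The complexity of finding a stable clustering.}
\label{f:table}
\end{figure}

We first show that $\rooms_\Delta$ is \PLS-complete for a constant $\Delta$
(Theorem~\ref{t:rooms}). The division by $|S_A|+2$ makes this delicate. A player
who enters or leaves a room changes the weight of every penalty paid there, so a
large penalty disturbs even the players who have nothing to do with it. We
therefore build a game in which no large penalty is ever paid in a stable state.

We then turn rooms into clusters. A chain of points runs past all the rooms, and
in a stable clustering it must split into singletons followed by consecutive
pairs. A pair next to a room ensures that the room has a cluster, and also that
it has no second one. The dimension stays bounded because distant parts of the
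construction can reuse coordinates.

Since the reduction uses only that single moves fail to improve, hardness carries
over to all larger neighbourhoods (Corollary~\ref{c:larger}).

\subsection{Related work}

Telgarsky and Vattani~\cite{TV10} compared the two classical heuristics and showed
that the local optima of Hartigan's method are among those of Lloyd's method.
Vattani~\cite{Vat11} showed that Lloyd's method can take exponentially many steps
in the plane. Roughgarden and Wang~\cite{RW16} showed that it can implicitly solve
\texttt{PSPACE}-complete problems. Manthey and van Rhijn~\cite{MR24} gave a
smoothed analysis of Hartigan's method, in addition to the lower bound mentioned
above.

The closest earlier result is that of Manthey et al.~\cite{MMRS24}.
Brauer~\cite{Bra17} proved \PLS-completeness for a different heuristic, which swaps
centres chosen from the input points. His reduction also needs unbounded dimension,
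and he asked whether a constant would do. Our theorem answers the corresponding
question for Hartigan's method.

Several ingredients of our proof are borrowed. Building circuits from weights that
decrease along the computation goes back to Krentel~\cite{Kre90} and to Sch\"affer
and Yannakakis~\cite{SY91}. The use of a light circuit that reads the current
solution and breaks ties among heavier variables is from Monien and
Tscheuschner~\cite{MT10} and Els\"asser and Tscheuschner~\cite{ET11}. Gairing and
Savani~\cite{GS15} use such circuits to steer the inner nodes of gadgets in
coalition formation games. They also mark coalitions by dedicated nodes, as our
keepers mark clusters. Encoding a weighted graph in squared distances with one
coordinate per edge is standard. Chains of points that are clustered in consecutive
pairs appear in the \NP-hardness proof of Mahajan, Nimbhorkar and
Varadarajan~\cite{MNV12}, where global optimality forces the pairing. We have to
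force it by single moves.

\subsection{Outline of the paper}

Section~\ref{sec:moves} collects formulas for the gain of a move.
Section~\ref{sec:rooms} proves that $\rooms_\Delta$ is \PLS-complete.
Section~\ref{sec:hart} reduces this problem to $\hart_d$.
Section~\ref{sec:open} lists open problems.

\section{Moves and squared distances}\label{sec:moves}

The cost of a cluster depends only on its pairwise distances, through the standard
identity
\[
\cost(C)=\frac1{|C|}\sum_{\{u,v\}\subseteq C}\|u-v\|^2 .
\]
For integer points, $n!$ times the cost of a clustering is thus an integer of
polynomial length. There are at most $nk$ moves to examine, so $\hart_d$ is in
\PLS. The same argument applies to $\rooms_\Delta$.

Subtracting a constant $\Lambda$ from all squared distances does not affect gains.
To make this explicit, define
\begin{equation}\label{e:F}
F(C)=\frac1{|C|}\sum_{\{u,v\}\subseteq C}\bigl(\|u-v\|^2-\Lambda\bigr)
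=\cost(C)-\frac{\Lambda}{2}(|C|-1).
\end{equation}
For a point $x$ in a cluster $C$ with $|C|\ge2$, and another cluster $B$, put
\[
\out(x)=F(C)-F(C\setminus\{x\}),\qquad \inn(x,B)=F(B\cup\{x\})-F(B).
\]

\begin{observation}\label{o:gain}
Moving $x$ to $B$ has gain $\out(x)-\inn(x,B)$. Moreover,
\[
\out(x)+\frac\Lambda2=\frac{|C|}{|C|-1}\|x-\mu_C\|^2,\qquad
\inn(x,B)+\frac\Lambda2=\frac{|B|}{|B|+1}\|x-\mu_B\|^2 .
\]
\end{observation}

\begin{proof}
By \eqref{e:F}, the two left-hand sides are the cost saved in $C$ and the cost
added in $B$. Expanding the squares gives the right-hand sides.
\end{proof}

\section{Key technical result: $\rooms_\Delta$ is \PLS-complete}\label{sec:rooms}

In this section, we show that room games are hard even when they are laid out on a
grid with bounded congestion.

\begin{theorem}\label{t:rooms}
There is a constant $\Delta$ such that $\rooms_\Delta$ is \PLS-complete.
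\end{theorem}

\begin{proof}
We reduce from \lexsat. We may assume that no clause contains a variable twice.
For each variable $x$, we append the two unit clauses $(x)$ and $(\bar x)$ to the
list. They are only gadgets, and ``improves'' always refers to the original list.

Most players will have two admissible rooms. We describe such a player as a
directed \emph{edge} between these rooms. The edge is \emph{forward} if the player
occupies its head, and \emph{back} if she occupies its tail. A \emph{conflict} is
a pair of players with a common admissible room and a positive penalty. It is
\emph{realised} if both occupy that room. Conflicts are either \emph{hard} or
\emph{soft}, and all other pairs have penalty $0$.

The game contains a Boolean circuit, the \emph{controller}, which has an input
$f_\ell$ and an output $r_\ell$ for each literal $\ell$. It reads its input as the
assignment that gives each variable $x$ the value $f_x$. If some flip improves
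this assignment, it \emph{chooses} the first such variable. It outputs $r_\ell=1$
if and only if $f_{\nl}=1$ or the variable of $\ell$ is chosen. We build the
controller from polynomially many OR and NOT gates with fan-in and fan-out at most
$2$, so that each input is read by one gate.

\paragraph{Layout.}
Form a graph with a vertex for each clause and each gate, and with a start vertex
and an end vertex for each variable. The \emph{route} of a variable leads from its
start vertex, through the clauses that contain the variable in the order of the
list, to its end vertex. The edges of the graph are the steps of the routes and the
wires of the controller. The wires for $f_\ell$ and $r_\ell$ are attached to the end
vertex of the variable of $\ell$. All degrees are at most $8$.

Place the $i$th vertex at $(2i,2i)$. Draw an edge from the $i$th to the $j$th
vertex as the lattice path that turns once, at $(2j,2i)$. Each such path has length
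at least $4$. A row or column is used only by the edges at one vertex, so each
lattice point lies on at most $16$ paths. A route is now a lattice walk. We call
its positions \emph{stations} and number them $0,\dots,T$, where $T$ depends on the
variable. Rooms get the site of the station, gate or lattice point at which we
create them.

\paragraph{Type 1: Rails.}
Each literal $\ell$ has a room $A(\ell,t)$ at every station $t$ of its variable. At
the station of a clause, $A(\ell,t)$ and $A(\nl,t)$ are the same room. The
\emph{rail} of $\ell$ consists of the edges $e(\ell,t)$ from $A(\ell,t-1)$ to
$A(\ell,t)$, for $1\le t\le T$. Consecutive edges of a rail are in hard conflict.
We let $f_\ell=1$ if $e(\ell,T)$ is forward, and $f_\ell=0$ otherwise.

\paragraph{Type 2: Clauses.}
Each clause is a player. She has a private admissible room, in which she is
\emph{idle}. For each of her literals $\ell$, the room $A(\ell,t)$ at her station
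$t$ is also admissible. If she occupies it, she \emph{claims} $\ell$. In this room
she is in hard conflict with $e(\nl,t)$ and with $e(\ell,t+1)$. Thus a claim needs
the opposite rail to be back just before the clause, and its own rail to be
forward just after it.

\paragraph{Type 3: Controller.}
Each gate is a room, and a forward edge represents the value $1$. At an OR gate,
every incoming edge is in hard conflict with every outgoing edge. A NOT gate has an
extra outgoing edge $h$, which leads to a private room at the same site. The edge
$h$ is in hard conflict with the incoming edge and with the other outgoing edges.
A wire is a path of edges with a one-input OR gate at every inner lattice point.
The wire for $f_\ell$ starts in $A(\ell,T)$, and its first edge is in hard conflict
with $e(\ell,T)$.

\paragraph{Type 4: Release lines.}
Each literal $\ell$ has a one-input OR gate $B(\ell,t)$ at every station $t\ge1$.
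The wire for $r_\ell$ ends in $B(\ell,T)$. There is an edge from $B(\ell,t+1)$ to
$B(\ell,t)$ for $1\le t<T$. There is also an edge from $B(\ell,t)$ to $A(\ell,t)$,
which we call a \emph{leaf}. This leaf is in soft conflict with $e(\ell,t)$, and
with the clause at station $t$ if there is one and she contains $\ell$.

\medskip
We call the edges of types 3 and 4 \emph{circuit edges}. Conditions (S1) and (S3)
hold for an absolute constant $\Delta$. For (S2), view the players as hyperedges on
the rooms. It suffices to show that there is no cycle of length $2$ or $3$. Call the
rails and release lines of a variable its \emph{strip}. The two rails meet only at
stations that are at least $4$ apart, so the shortest cycles in a strip are the
squares formed by two leaves, a rail edge and an edge of a release line. Any other
cycle contains a whole wire, or runs within some strip between the stations of two
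different clauses. In both cases it has length at least $4$.

\paragraph{Weights.}
We number the players $1,\dots,P$. Rail edges and clauses come first, in an order in
which each rail is increasing, and each clause comes after the rail edges that enter
her stations and before those that leave them. Such an order exists because all
routes meet the clauses in the order of the list. The circuit edges follow in
topological order, where at a NOT gate $h$ precedes the other outgoing edges.

The \emph{refuge} of an edge is its head, and the refuge of a clause is her idle
room. By construction, a player has no hard conflict in her refuge with an earlier
player. Let
\[
R=2(\Delta+2)^2,\qquad w_p=R^{2(P-p+1)} .
\]
A hard conflict whose later member is $p$ has penalty $Rw_p$. A soft conflict has
penalty $R$. A clause or circuit edge $p$ has cost $w_p$ in her refuge. A rail edge
has cost $1$ when it is back. All other costs are $0$.

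\medskip
The game is now fully described. In the next four lemmas, we fix a stable state. We
call $J(S_A)/(|S_A|+2)$ the \emph{term} of room $A$. Note that a player who enters a
room without realising a conflict does not increase its term.

\begin{lemma}\label{l:hard}
No hard conflict is realised. A clause or circuit edge occupies her refuge only if
each of her other admissible rooms contains an earlier player who is in hard
conflict with her.
\end{lemma}

\begin{proof}
Soft conflicts, and hard conflicts whose later member comes after $p$, have penalty
at most $w_p/R$. Call them \emph{light for $p$}. If all conflicts realised in two
rooms are light for $p$, then their terms sum to at most $\Delta^2w_p/R<w_p/2$.

Suppose that a hard conflict is realised. Let $p$ be the first player who is the
later member of such a conflict. The term of her room is at least
$Rw_p/(\Delta+2)>2w_p$. Move $p$ to her refuge. Her cost rises by at most $w_p$, and
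afterwards all realised conflicts are light for $p$. So $\Phi$ decreases, a
contradiction.

If the second statement fails for $p$, move her to a room that contains no such
earlier player. She saves $w_p$, and again all realised conflicts are light for $p$.
So $\Phi$ decreases.
\end{proof}

Lemma~\ref{l:hard} has three consequences.
\begin{enumerate}
\item[(C1)] A circuit edge is forward if and only if its tail contains an earlier
player in hard conflict with it. Hence all gates compute correctly, and the leaves
of $\ell$ are forward if and only if $r_\ell=1$.
\item[(C2)] The forward edges of a rail form a final segment of it. If $\ell$ is
claimed at station $t$, then $e(\ell,t+1)$ is forward and $e(\nl,t)$ is back. Hence
$f_\ell=1$, and $\nl$ is not claimed at any later station. In particular, $\ell$ and
$\nl$ are not both claimed.
\item[(C3)] If a clause is idle, then $e(\nl,t)$ is forward for each of her literals
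$\ell$, where $t$ is her station.
\end{enumerate}

\begin{lemma}\label{l:soft}
If a rail edge or a clause is in a realised soft conflict, then her departure lowers
the term of her room by at least $2$.
\end{lemma}

\begin{proof}
Let $j$ conflicts be realised in the room $A$, and let $s=|S_A|+2$. All of them are
soft. Each consists of a leaf and another player, and these other players are
distinct. So $j<s$, and the departure removes exactly one conflict. The term drops
by
\[
\frac{Rj}{s}-\frac{R(j-1)}{s-1}=\frac{R(s-j)}{s(s-1)}\ge\frac{R}{(\Delta+2)^2}=2 .
\]
\end{proof}

\begin{lemma}\label{l:release}
If $r_\ell=1$ and $e(\ell,t)$ is the first forward edge of the rail of $\ell$, then
$\ell$ is claimed at station $t-1$.
\end{lemma}

\begin{proof}
Otherwise $e(\ell,t)$ can move back without realising a conflict. This raises its
cost by $1$. By (C1), it leaves a realised soft conflict behind. So $\Phi$ decreases
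by Lemma~\ref{l:soft}.
\end{proof}

\begin{lemma}\label{l:truth}
For each variable $x$, exactly one of $f_x$ and $f_{\bar x}$ equals $1$. Call the
corresponding literal \emph{true}. Only true literals are claimed. If $\ell$ is true
and its variable is not chosen, then the whole rail of $\ell$ is forward.
\end{lemma}

\begin{proof}
The unit clause $(x)$ either claims $x$ or is idle. So $f_x=1$ or $f_{\bar x}=1$, by
(C2) and (C3). If both hold, then $r_x=r_{\bar x}=1$. By Lemma~\ref{l:release}, both
literals are then claimed, which contradicts (C2). The second statement follows from
(C2).

Let $\ell$ be true and its variable not chosen. Then $r_\ell=0$, the whole rail of
$\nl$ is back, and $\nl$ is not claimed. Hence no conflict is realised in any room
$A(\ell,t)$. Suppose that $e(\ell,t)$ is the last back edge of the rail, so that
$t<T$. Moving it forward realises no conflict, because $e(\ell,t+1)$ is forward,
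$\nl$ is not claimed, and the leaves of $\ell$ are back. The move saves $1$, a
contradiction.
\end{proof}

We return to the proof of Theorem~\ref{t:rooms}. The true literals form the
assignment that the controller reads. Suppose that it chooses a variable, and let
$\ell$ be the true literal of this variable. Then $r_\ell=1$.

Let $C_j$ be the first clause whose value the flip changes. It is false and contains
$\nl$. By Lemma~\ref{l:truth}, it is idle. By (C3), the edge $e(\ell,t)$ at its
station $t$ is forward. By Lemma~\ref{l:release}, some clause $C_i$ with $i<j$ claims
$\ell$.

The flip leaves $C_i$ true, so $C_i$ contains a true literal $\ell'$ of another
variable. This variable is not chosen. Hence the rail of $\ell'$ is forward, the
opposite rail is back, and the leaves of $\ell'$ are back. So $C_i$ can claim $\ell'$
instead of $\ell$, at the same cost and without realising a conflict. In doing so she
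leaves a realised soft conflict, and $\Phi$ decreases by Lemma~\ref{l:soft}.

This contradiction shows that no variable is chosen. The assignment is therefore a
solution of the \lexsat instance.
\end{proof}

\section{Hartigan's method in fixed dimension}\label{sec:hart}

In this section, we prove our main result. We first prescribe a sparse set of
distances, and then realise them in bounded dimension. Finally, we show that every
stable clustering has the intended form.

\begin{theorem}\label{t:main}
There is a constant $d_0$ such that $\hart_d$ is \PLS-complete for every $d\ge d_0$.
This holds even for distinct points whose largest and smallest distances have ratio
$O(n)$.
\end{theorem}

\begin{proof}
It suffices to treat one dimension $d_0$, since we can append zero coordinates. We
start with an instance of $\rooms_\Delta$, where $\Delta$ is the constant from
Theorem~\ref{t:rooms}. Let
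\[
\xi=\frac1{8\Delta(\Delta+1)} .
\]
Multiply all costs and penalties by a rational number $\theta$ with $0<\theta\le\xi$,
chosen so that their total is at most $\xi$. From now on, $c$ and $J$ denote the
scaled values.

Each point $u$ that we create has a site $g(u)\in\mathbb{Z}^2$. Some pairs of points
are \emph{linked}, and a link has a \emph{length} $D(u,v)\in[0,100]$. A \emph{clique}
is a set of pairwise linked points.

\paragraph{Type 1: Rooms.}
There is a point for each player, whose site is that of one of her admissible rooms.
Each room $A$ has two further points at its own site, the \emph{keeper} $a_A$ and the
\emph{scout} $\sigma_A$. Let $Q_A$ consist of these two points and the players for
whom $A$ is admissible. We treat the scout as a player with cost $c(\sigma_A,A)=1/2$
and without penalties. We make $Q_A$ a clique by setting
\[
D(a_A,u)=2c(u,A),\qquad D(u,v)=c(u,A)+c(v,A)+J(u,v)
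\]
for distinct $u,v\in Q_A\setminus\{a_A\}$. By (S2), no pair receives two lengths.

\paragraph{Type 2: Chain.}
The \emph{chain} is a sequence $q_1,\dots,q_M$ of points, which consists of a
\emph{tail} followed by a \emph{body}. The body starts at the site $(1,1)$ and snakes
through $\{1,\dots,N\}^2$, row by row. At each site it has five consecutive points for
every room there, or a single point if there is no room. Let $Z$ be the total number
of players, keepers, scouts and body points. The tail has $\tau=2Z+5$ points, at the
sites $(1-\tau,1),\dots,(0,1)$ in this order. With $\alpha_i=3-i/M$, we set
\[
D(q_i,q_{i+1})=\alpha_i,\qquad D(q_i,q_{i+2})=12-\alpha_i-\alpha_{i+1}.
\]

\paragraph{Type 3: Hooks and probes.}
The first four body points of a room $A$ are its \emph{hooks}. Each is linked to $a_A$
with length $100$. The fifth is its \emph{probe}, and is linked to $\sigma_A$ with
length $3/2$.

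\medskip
There are $n=\tau+Z$ points, and we ask for
\[
k=n-Z-2
\]
clusters. Each point has at most $\Gamma=\Delta(\Delta+1)+5$ links. Each site has at
most $\kappa=\Delta(\Delta+7)+1$ points. The sites of linked points differ by at most
$2$ in each coordinate. We fix the constants
\[
L=3200(\Gamma+1)^2,\qquad \Lambda=2\Gamma L^2,\qquad H=\sqrt{2\Lambda},\qquad
K=\lceil 6(\Gamma+1)H\rceil .
\]

\begin{lemma}\label{l:embed}
There is a constant $d_0$ such that each point $u$ can be placed at a position
$(g(u),y(u))\in\mathbb{R}^2\times\mathbb{R}^{d_0-2}$ with the following property. If
$u\ne v$ and $\|g(u)-g(v)\|\le2K$, then
\[
\|y(u)-y(v)\|^2=
\begin{cases}
\Lambda+D(u,v)-\|g(u)-g(v)\|^2&\text{if $u$ and $v$ are linked,}\\
\Lambda+L&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Call the points and the links \emph{objects}, and give each link the site of one of
its ends. Number the objects at each site from $1$ to at most $\kappa(\Gamma+1)$. The
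\emph{coordinate} of an object is the pair formed by its number and by its site modulo
$2K+5$. This gives $d_0-2=\kappa(\Gamma+1)(2K+5)^2$ coordinates.

In the coordinate of a link $\{u,v\}$, one end gets the entry $1$ and the other gets
the entry
\[
\omega_{uv}=\tfrac12\bigl(L-D(u,v)+\|g(u)-g(v)\|^2\bigr)\in[0,L].
\]
The squares of the entries given to a point in this way sum to at most
$\Gamma L^2=\Lambda/2$. In its own coordinate, the point $u$ gets the non-negative
entry that makes $\|y(u)\|^2=(\Lambda+L)/2$. All its other entries are $0$.

Let $\|g(u)-g(v)\|\le2K$. The sites of $u$, $v$ and their links differ by at most
$2K+4$ in each coordinate, so these objects have distinct coordinates. Hence
$\langle y(u),y(v)\rangle$ equals $\omega_{uv}$ if $u$ and $v$ are linked, and $0$
otherwise. The formula follows.
\end{proof}

We identify each point with its position. Linked points satisfy
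$\|u-v\|^2=\Lambda+D(u,v)$. All distances are at least $\sqrt\Lambda$ and at most
$O(n)$. In particular, the function $F$ from \eqref{e:F} is non-negative, and on a
clique it is the sum of the link lengths divided by the number of points. We shall use
the following values. On the chain, where $2<\alpha_i<3$,
\begin{equation}\label{e:chain}
F(\{q_i,q_{i+1}\})=\frac{\alpha_i}2,\quad
F(\{q_i,q_{i+2}\})=6-\frac{\alpha_i+\alpha_{i+1}}2>3,\quad
F(\{q_i,q_{i+1},q_{i+2}\})=4 .
\end{equation}
For $S\subseteq Q_A\setminus\{a_A\}$, write $c(S)=\sum_{u\in S}c(u,A)$. Then
\begin{equation}\label{e:room}
F(S\cup\{a_A\})=c(S)+\frac{J(S)}{|S|+1},\qquad
F(S)=\frac{(|S|-1)\,c(S)+J(S)}{|S|},
\end{equation}
where the second formula assumes $S\ne\emptyset$.

Some coordinates are irrational, and we shall round them at the end. To allow for
this, let
\[
\eta=\min\Bigl\{\frac1{4M},\ \frac{\theta}{2\,(\Delta+2)!}\Bigr\}.
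\]
Note that $\eta<\xi$. In the remaining lemmas, we fix an $\eta$-stable clustering.

An \emph{exit} for a point $x$ is a cluster $B\ne C(x)$ all of whose points are linked
to $x$. The next lemma says that the cluster of a point with an exit is confined to a
small region, where Lemma~\ref{l:embed} applies. Within this cluster, the point cannot
have many non-neighbours.

\begin{lemma}\label{l:exit}
Suppose that $x$ has an exit, and let $C=C(x)$. Let $m$ be the number of unlinked pairs
in $C$, and let $b(x)$ be the number of points of $C\setminus\{x\}$ that are not linked
to $x$. Then $|C|\,b(x)\le m$.
\end{lemma}

\begin{proof}
Let $s=|C|$. We may assume that $s\ge2$. If $B$ is the exit, then $|B|\le\Gamma$ and
\[
\inn(x,B)=\frac{\sum_{v\in B}D(x,v)-F(B)}{|B|+1}\le100 .
\]
Hence $\out(x)\le101$. By Observation~\ref{o:gain}, $\|x-\mu_C\|\le H$. Also
$\|x-\mu_B\|\le H$, since all points of $B$ are within distance $H$ of $x$.

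Let $z\in C$, and suppose that $t=\|z-x\|\ge H$. Moving $z$ to $B$ gains at most $1$.
By Observation~\ref{o:gain},
\[
(t-H)^2\le\|z-\mu_C\|^2\le\frac{\Gamma}{\Gamma+1}(t+H)^2+1 .
\]
Taking square roots gives $t-H\le\bigl(1-\frac1{2\Gamma+2}\bigr)(t+H)+1$, and so
$t\le(2\Gamma+2)(2H+1)\le K$. Thus Lemma~\ref{l:embed} applies to all pairs in $C$.

The cost of a cluster is the sum of its cost in the first two coordinates and its cost
in the others. Removing $x$ does not increase the first part, so we get a lower bound
on $\out(x)$ by using $y$ alone in \eqref{e:F}. The quantity
$\|y(u)-y(v)\|^2-\Lambda$ equals $L$ for unlinked pairs, and lies in $[-8,100]$ for
linked pairs. A pair that contains $x$ contributes to the bound with coefficient $1/s$,
and any other pair with coefficient $-1/(s(s-1))$. Therefore
\[
\out(x)\ \ge\ L\,\frac{s\,b(x)-m}{s(s-1)}-58 .
\]
Suppose that $s\,b(x)>m$. If $s\le4(\Gamma+1)$, the fraction is at least
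$1/(16(\Gamma+1)^2)$. Otherwise $b(x)\ge s-1-\Gamma>3s/4$ and $m\le s^2/2$, so the
fraction is at least $1/4$. In both cases $\out(x)\ge200-58>101$, a contradiction.
\end{proof}

\begin{lemma}\label{l:clique}
A cluster $C$ is a clique in each of the following cases.
\begin{enumerate}
\item[(a)] Some $x\in C$ has an exit, and its neighbours in $C$ are pairwise linked.
\item[(b)] Every point of $C$ has an exit.
\item[(c)] Some $x\in C$ has an exit, and its neighbours in $C$ are among three of its
neighbours $u,v,z$, where $u$ and $v$ are linked. Moreover, if $z\in C$, then $z$ is
linked to both $u$ and $v$, or $z$ has an exit. (Any of $u,v,z$ may be missing.)
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in C$, let $m_0(x)$ be the number of unlinked pairs among the neighbours of $x$
in $C$. Let $e(x)$ be the number of links inside $C\setminus\{x\}$ that have an end not
linked to $x$. Writing $b=b(x)$ and $a=|C|-1-b$, we have
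\[
m=b+m_0(x)+ab+\tbinom b2-e(x).
\]
So if $x$ has an exit, Lemma~\ref{l:exit} becomes
\begin{equation}\label{e:count}
\tfrac12\,b(x)\bigl(b(x)+1\bigr)+e(x)\le m_0(x).
\end{equation}
In case (a) we have $m_0(x)=0$, hence $b(x)=0$, and $C$ is a clique. In case (b),
summing Lemma~\ref{l:exit} over all points gives $2m|C|\le m|C|$, so $m=0$.

In case (c), we are done by (a) if $m_0(x)=0$. Otherwise $z$ lies in $C$, is unlinked
to one of $u,v$ in $C$, and has an exit. We derive a contradiction. Since
$m_0(x)\le2$, inequality \eqref{e:count} shows that $C$ contains at most one point $w$
that is different from $x$ and not linked to $x$. If there is no such $w$, or if $w$ is
not linked to $z$, then the neighbours of $z$ in $C$ are among $x,u,v$. Then $C$ is a
clique by (a) applied to $z$, which is false. So $w$ is linked to $z$. Now
$b(x)=1$ and $e(x)\ge1$, so $m_0(x)=2$. Thus $u$ and $v$ both lie in $C$ and are both
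unlinked to $z$. But then $b(z)=2$ and $m_0(z)\le1$, which violates \eqref{e:count}
for $z$.
\end{proof}

We can now determine the clustering, starting at the tail. A \emph{pair} is a cluster
of the form $\{q_i,q_{i+1}\}$.

\begin{lemma}\label{l:tail}
For some $j$ with $1\le j\le\tau-3$, the points $q_1,\dots,q_j$ are singletons and
$\{q_{j+1},q_{j+2}\}$ is a pair.
\end{lemma}

\begin{proof}
Since $n-k=Z+2$, the number of points that are not singletons is at least $Z+3$ and at
most $2Z+4$. So the tail contains a singleton, and at least three of its points are not
singletons.

Suppose that the first singleton of the tail is $q_{i+1}$ with $i\ge1$. It is an exit
for both $q_i$ and $q_{i+2}$. By Lemma~\ref{l:clique}(c) with $z=q_{i+2}$, the cluster
$C(q_i)$ is a clique. It is therefore one of
\[
\{q_{i-1},q_i\},\quad \{q_{i-2},q_i\},\quad \{q_i,q_{i+2}\},\quad
\{q_{i-2},q_{i-1},q_i\}.
\]
We have $\inn(q_i,\{q_{i+1}\})=\alpha_i/2<3/2$. By \eqref{e:chain}, $\out(q_i)$ equals
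$\alpha_{i-1}/2$ in the first case and exceeds $5/2$ in the others. So moving $q_i$
gains at least $1/(2M)>\eta$, a contradiction.

Hence $q_1$ is a singleton. Let $q_1,\dots,q_j$ be the longest initial run of
singletons, so that $j\le\tau-3$. The point $q_{j+1}$ has the exit $\{q_j\}$. By
Lemma~\ref{l:clique}(a), its cluster is contained in $\{q_{j+1},q_{j+2},q_{j+3}\}$. If
the cluster contained $q_{j+3}$, then $\out(q_{j+1})>5/2$, and moving $q_{j+1}$ to its
exit would gain more than $1$. As $q_{j+1}$ is not a singleton, the claim follows.
\end{proof}

\begin{lemma}\label{l:keeper}
If all four hooks of a room $A$ lie in pairs, then $C(a_A)\subseteq Q_A$.
\end{lemma}

\begin{proof}
The pair that contains the second hook consists of two hooks, so it is an exit for
$a_A$. The neighbours of $a_A$ in its own cluster lie in the clique $Q_A$. Now apply
Lemma~\ref{l:clique}(a).
\end{proof}

\begin{lemma}\label{l:chain}
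All points of the chain after $q_j$ lie in pairs.
\end{lemma}

\begin{proof}
We use induction, starting from Lemma~\ref{l:tail}. Let $i\le M$, and suppose that
$q_{j+1},\dots,q_{i-1}$ are partitioned into pairs, the last of which is
$B=\{q_{i-2},q_{i-1}\}$. Let $x=q_i$ and $C=C(x)$. Then $B$ is an exit for $x$, and
\[
\inn(x,B)=4-\alpha_{i-2}/2<3 .
\]
The neighbours of $x$ in $C$ are among $q_{i+1}$, $q_{i+2}$ and, if $x$ is a hook or
the probe of a room $A$, one further point $z$. Lemma~\ref{l:clique}(c) applies in each
case:
\begin{itemize}
\item If $x$ is the first or second hook, then $z=a_A$ is linked to $q_{i+1}$ and
$q_{i+2}$.
\item If $x$ is the third or fourth hook, then $B$ is an exit for $z=a_A$.
\item If $x$ is the probe, then $C(a_A)\subseteq Q_A$ by Lemma~\ref{l:keeper}. So
$C(a_A)$ is an exit for $z=\sigma_A$ if $z\in C$.
\end{itemize}
Hence $C$ is a clique.

Suppose that $a_A\in C$, and let $t\le2$ be the number of chain points in
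$C\setminus\{x\}$. Then $F(C)\ge100(t+1)/(t+2)$ and
$F(C\setminus\{x\})\le100t/(t+1)+1$. So $\out(x)\ge100/12-1>7$, and moving $x$ to $B$
gains more than $4$.

Suppose that $\sigma_A\in C$. Then $C=\{x,\sigma_A\}$ and $\out(\sigma_A)=3/4$. By
\eqref{e:room}, $\inn(\sigma_A,C(a_A))\le1/2$. So moving the scout gains at least
$1/4$.

Both cases are impossible, so $C\subseteq\{q_i,q_{i+1},q_{i+2}\}$. By \eqref{e:chain}:
\begin{itemize}
\item If $C=\{q_i\}$, then moving $q_{i-1}$ to $C$ gains
$(\alpha_{i-2}-\alpha_{i-1})/2=1/(2M)$.
\item If $C=\{q_i,q_{i+2}\}$, then moving $x$ to $B$ gains
$2+(\alpha_{i-2}-\alpha_i-\alpha_{i+1})/2>1/2$.
\item If $C=\{q_i,q_{i+1},q_{i+2}\}$, then moving $x$ to $B$ gains
$(\alpha_{i-2}-\alpha_{i+1})/2=3/(2M)$.
\end{itemize}
All these gains exceed $\eta$. Hence $i<M$ and $C=\{q_i,q_{i+1}\}$.
\end{proof}

By Lemmas~\ref{l:keeper} and~\ref{l:chain}, every keeper $a_A$ lies in a cluster
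contained in $Q_A$. It remains to exclude surplus clusters.

\begin{lemma}\label{l:surplus}
Every scout and every player lies in the cluster of a keeper.
\end{lemma}

\begin{proof}
Suppose that $\sigma_A\notin C(a_A)$. Then $C(a_A)$ is an exit for $\sigma_A$, and the
probe of $A$ lies in a pair. By Lemma~\ref{l:clique}(a), $C(\sigma_A)$ consists of
$\sigma_A$ and $t\le\Delta$ players from $Q_A$. If $t=0$, then moving the probe to
$\{\sigma_A\}$ gains more than $1-3/4$. If $t\ge1$, let $p$ be one of the players. By
\eqref{e:room},
\[
\out(p)\ge\frac{t}{2(t+1)}-\frac{t-1}{2t}-\xi=\frac1{2t(t+1)}-\xi\ge3\xi,
\qquad \inn(p,C(a_A))\le\xi .
\]
So moving $p$ gains at least $2\xi>\eta$. Hence every scout is with its keeper.

Now let $S$ be a cluster that contains a player but no keeper. It consists of players
only. Each of them has an exit, namely the cluster of the keeper of any of her
admissible rooms. By Lemma~\ref{l:clique}(b), $S$ is a clique. By (S2), $S\subseteq Q_A$
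for some room $A$. With $t=|S|\le\Delta$, equation \eqref{e:room} gives
\[
\out(\sigma_A)\ge\frac12-\xi,\qquad \inn(\sigma_A,S)\le\frac{t}{2(t+1)}+\xi .
\]
So moving $\sigma_A$ to $S$ gains at least $\frac1{2(\Delta+1)}-2\xi\ge2\xi>\eta$, a
contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{t:main}. Put each player into the room
whose keeper lies in her cluster. This room is admissible, so we obtain a state of the
room game. The cluster of $a_A$ is $S_A\cup\{a_A,\sigma_A\}$, and by \eqref{e:room} its
$F$-value is
\[
\frac12+\sum_{p\in S_A}c(p,A)+\frac{J(S_A)}{|S_A|+2}.
\]
A change of rooms by one player is therefore a move whose gain is $\theta$ times the
decrease of $\Phi$ in the original game. Since $(\Delta+2)!\,\Phi$ is an integer, any
decrease of $\Phi$ would give a gain greater than $\eta$. So the state is stable.

Finally, we make the coordinates rational. The only irrational ones are the square
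roots chosen in Lemma~\ref{l:embed}. Round them so that every squared distance changes
by at most $\eta/n$, for which polynomially many bits suffice. The cost of any
clustering then changes by at most $\eta/2$. Hence a stable clustering of the rounded
points is an $\eta$-stable clustering of the exact points, and it yields a stable state
of the room game. The rounded points are distinct, and the ratio of their distances is
still $O(n)$. The construction and the decoding take polynomial time.
\end{proof}

A clustering that is locally optimal for a larger neighbourhood is also stable. The same
reduction therefore covers heuristics that also exchange points, move several points at
once, or relocate a centre.

\begin{corollary}\label{c:larger}
Let $d\ge d_0$. For every neighbourhood on clusterings that contains all moves of single
points and can be searched in polynomial time, finding a local optimum of the $k$-means
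cost in dimension $d$ is \PLS-complete.
\end{corollary}

\section{Open problems}\label{sec:open}

We have shown that finding a local optimum of Hartigan's method is \PLS-complete in a
fixed dimension, while it is known to be easy on the line. The main remaining question is
the smallest dimension in which the problem is hard, and in particular whether it is hard
in the plane. Our construction makes all nearby points almost equidistant, so a proof for
the plane would need different gadgets.

Our instances have $\Theta(n)$ clusters, and the problem is easy in fixed dimension when
$k$ is constant. We do not know its complexity when $k$ grows slowly, for example when
$k=\log n$.

We have not shown that our reductions are tight in the sense of Sch\"affer and
Yannakakis~\cite{SY91}. We leave open whether, in fixed dimension, it is
\texttt{PSPACE}-hard to find a stable clustering that Hartigan's method can reach from a
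given start.

\begin{thebibliography}{99}

\bibitem{Bra17} S.~Brauer. Complexity of single-swap heuristics for metric facility
location and related problems. In \emph{CIAC}, 2017. arXiv:1612.01752.

\bibitem{ET11} R.~Els\"asser and T.~Tscheuschner. Settling the complexity of local
max-cut (almost) completely. In \emph{ICALP}, 2011.

\bibitem{GS15} M.~Gairing and R.~Savani. Computing stable outcomes in symmetric
additively-separable hedonic games. arXiv:1509.05322, 2015.

\bibitem{Har75} J.~A. Hartigan. \emph{Clustering Algorithms}. Wiley, 1975.

\bibitem{HW79} J.~A. Hartigan and M.~A. Wong. Algorithm AS 136: A $k$-means clustering
algorithm. \emph{Journal of the Royal Statistical Society, Series C}, 28(1):100--108,
1979.

\bibitem{IKI94} M.~Inaba, N.~Katoh, and H.~Imai. Applications of weighted Voronoi
diagrams and randomization to variance-based $k$-clustering. In \emph{SoCG}, 1994.

\bibitem{JPY88} D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis. How easy is local
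search? \emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

\bibitem{Kre90} M.~W. Krentel. On finding and verifying locally optimal solutions.
\emph{SIAM Journal on Computing}, 19(4):742--749, 1990.

\bibitem{Llo82} S.~P. Lloyd. Least squares quantization in PCM. \emph{IEEE Transactions
on Information Theory}, 28(2):129--137, 1982.

\bibitem{MNV12} M.~Mahajan, P.~Nimbhorkar, and K.~Varadarajan. The planar $k$-means
problem is NP-hard. \emph{Theoretical Computer Science}, 442:13--21, 2012.

\bibitem{MMRS24} B.~Manthey, N.~Morawietz, J.~van Rhijn, and F.~Sommer. Complexity of
local search for Euclidean clustering problems. In \emph{ISAAC}, LIPIcs 322,
48:1--48:16, 2024.

\bibitem{MR24} B.~Manthey and J.~van Rhijn. Worst-case and smoothed analysis of the
Hartigan--Wong method for $k$-means clustering. In \emph{STACS}, 2024.
arXiv:2309.10368.

\bibitem{MT10} B.~Monien and T.~Tscheuschner. On the power of nodes of degree four in the
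local max-cut problem. In \emph{CIAC}, pages 264--275, 2010.

\bibitem{RW16} T.~Roughgarden and J.~R. Wang. The complexity of the $k$-means method. In
\emph{ESA}, 2016.

\bibitem{SY91} A.~A. Sch\"affer and M.~Yannakakis. Simple local search problems that are
hard to solve. \emph{SIAM Journal on Computing}, 20(1):56--87, 1991.

\bibitem{ST25} D.~Scheder and J.~Tantow. PLS-complete problems with lexicographic cost
functions: Max-$k$-SAT and Abelian permutation orbit minimization. arXiv:2510.15712,
2025.

\bibitem{TV10} M.~Telgarsky and A.~Vattani. Hartigan's method: $k$-means clustering
without Voronoi. In \emph{AISTATS}, 2010.

\bibitem{Vat11} A.~Vattani. $k$-means requires exponentially many iterations even in the
plane. \emph{Discrete \& Computational Geometry}, 45(4):596--616, 2011.

\bibitem{WS11} H.~Wang and M.~Song. Ckmeans.1d.dp: Optimal $k$-means clustering in one
dimension by dynamic programming. \emph{The R Journal}, 3(2):29--33, 2011.

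\end{thebibliography}

\end{document}
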